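\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathbf T}
\newcommand{\ZZ}{\mathsf Z}
\newcommand{\CC}{\mathsf C}
\newcommand{\KK}{\mathsf K}
\newcommand{\GG}{\mathsf G}
\newcommand{\HH}{\mathsf H}
\newcommand{\WW}{\mathsf W}
\newcommand{\VV}{\mathsf V}
\newcommand{\bS}{\mathsf S}
\newcommand{\RR}{\mathcal R}
\newcommand{\pt}{\mathsf p}
\newcommand{\Zcap}{\mathsf Z^{\mathsf{cap}}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{ch}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\title[Stationary descendents and the one-row vertex]
{Stationary descendents on local curves:\\ The one-row vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
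A short proof is given of the theorems of Pandharipande and Pixton on
stationary descendents for stable pairs on relative local curves:
rationality, the functional equation, and the evaluation of the series
$\Zcap_{d,(d)}(\tau_d(\pt))$ on which both rest. The evaluation is made at
the torus weights $(1,0,-1)$, where only partitions with one row are needed
and the vertex is a sum of geometric series. Interpolation then gives a
product formula for all the descendents $\tau_k$ at these weights. No rubber
integral is computed, and the evaluation does not use the quantum
differential equation.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{Local curves}
Let $C$ be a nonsingular projective curve, and let $N$ be the total space of
a sum $L_1\oplus L_2$ of line bundles on $C$. The torus $T=(\C^*)^2$ scales
the summands, with tangent weights $-s_1$ and $-s_2$. Let $S\subset N$ be
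the union of the fibers over distinct points $p_1,\dots,p_r\in C$. We write
$P_n(N/S,d)$ for the moduli space of relative stable pairs \cite{pt} with
Euler characteristic $n$ and class $\beta=d[C]$. Its virtual dimension is
$$\Delta=\int_\beta c_1(T_N).$$

Restriction to the relative fibers defines maps
$$\epsilon_i:P_n(N/S,d)\to\Hilb(\C^2,d).$$
The ring $H_d=H^*_T(\Hilb(\C^2,d),\Q)$ is free over $\Q[s_1,s_2]$ on the
Nakajima classes $\CC_\eta$, where $\eta$ runs over the partitions of $d$.
The class $\CC_\eta$ has complex degree $d-\ell(\eta)$, and
\begin{equation}\label{pairing}
\int\CC_\eta\,\CC_\nu=
\frac{(-1)^{d-\ell(\eta)}}{(s_1s_2)^{\ell(\eta)}\,\mathfrak z(\eta)}\,
\delta_{\eta\nu},
\qquad \mathfrak z(\eta)=|\Aut\eta|\prod_i\eta_i .
\end{equation}
Integrals over noncompact spaces are always equivariant residues.

\subsection{Stationary series}
For a cohomology class $\gamma$ on $C$, the descendent $\tau_k(\gamma)$ is
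the push-forward to $P_n(N/S,d)$ of $\gamma\cdot\ch_{k+2}(\mathbb F)$, where
$\mathbb F$ is the universal sheaf. The point class $\pt\in H^2(C,\Z)$ gives
the stationary series
\begin{equation}\label{series}
\ZZ^{N/S}_{d,\eta^1,\dots,\eta^r}\Big(\prod_j\tau_{i_j}(\pt)\Big)^T
=\sum_nq^n\int_{[P_n(N/S,d)]^{vir}}
\prod_j\tau_{i_j}(\pt)\prod_{i=1}^r\epsilon_i^*\CC_{\eta^i}.
\end{equation}

The \emph{cap} is $\C^2\times\PP^1$ relative to the fiber over $\infty$. Here
the larger torus $\T=T\times\C^*$ acts, with tangent weight $-s_3$ at
$0\in\PP^1$. The class $[0]$ lifts $\pt$, so the series
$\Zcap_{d,\eta}(\tau_k([0]))^\T$ becomes $\Zcap_{d,\eta}(\tau_k(\pt))^T$
at $s_3=0$.

\subsection{Results}
Theorems \ref{reduction}--\ref{evaluation} are due to Pandharipande and
Pixton \cite{stat}.

\begin{thm}\label{reduction}
For each $k>d$ there is a polynomial $f_{k,d}$, with coefficients in
$\Q[s_1^2,s_2^2]$, such that
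$$\tau_k(\pt)=f_{k,d}\big(\tau_1(\pt),\dots,\tau_d(\pt)\big)$$
in the degree $d$ theory of every relative local curve.
\end{thm}

\begin{thm}\label{functional}
The series \eqref{series} is the expansion at $q=0$ of a function
$F\in\Q(q,s_1,s_2)$, and
$$F(q^{-1},s_1,s_2)=(-1)^{\Delta+|\eta|-\ell(\eta)+\sum_ji_j}\,
(-q)^{-\Delta}\,F(q,s_1,s_2),$$
where $|\eta|=\sum_i|\eta^i|$ and $\ell(\eta)=\sum_i\ell(\eta^i)$.
\end{thm}

The factor $(-q)^{-\Delta}$ is printed as $q^{-\Delta}$ in \cite{stat}. We
have adopted the correction recorded in the footnote to Conjecture 4 of
\cite{survey}.

\begin{thm}\label{evaluation}
For all $d>0$,
$$\Zcap_{d,(d)}(\tau_d(\pt))^T=\frac{q^d}{d!}\cdot\frac{s_1+s_2}{2s_1s_2}
\sum_{m=1}^d\frac{1+(-q)^m}{1-(-q)^m}.$$
\end{thm}

The main difficulty is Theorem \ref{evaluation}, which is also the key step
toward Theorem \ref{functional}. We obtain it from one Taylor coefficient of
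the following product.

\begin{thm}\label{product}
The $q$-coefficients of $s_1s_2\,\Zcap_{d,(d)}(\tau_k([0]))^\T$ are
polynomials in $s_1,s_2,s_3$. At $(s_1,s_2,s_3)=(1,0,-1)$,
$$\sum_{k\geq0}z^{k+1}\,s_1s_2\,\Zcap_{d,(d)}(\tau_k([0]))^\T
=\frac{q^d}{d!}\prod_{m=1}^d\frac{(e^z-1)(1-(-q)^m)}{1-(-q)^me^z}.$$
\end{thm}

The idea is as follows. At $s_2=0$, the left side lies in the span of the
vertices of the one-row partitions $(1),\dots,(d)$. At $(1,0,-1)$, every
vertex weight is a sign, and the span is an explicit $d$-dimensional space
of rational functions of $e^z$. The dimension constraint forces a zero of
order $d$ at $z=0$. Up to scale, only one function in the space has such a
zero.

\subsection{Earlier work}
In \cite{stat}, Theorem \ref{evaluation} is proven by expanding the
localization formula to first order along $s_1+s_2=0$. The vertex term
requires an analysis of rim hooks. The rubber term requires the quantum
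differential equation of $\Hilb(\C^2,d)$, Jack polynomials, and the
Murnaghan--Nakayama rule. The two resulting sums are then combined by
binomial identities. All of these steps are avoided here. We have found
neither another proof of Theorem \ref{evaluation} nor the statement of
Theorem \ref{product} in the literature.

Several ideas are kept from \cite{stat}. The proof of Theorem
\ref{reduction} is the argument given there, phrased with a vector bundle.
The use of $\PP^2\times\PP^1$ and the plan for deducing Theorem
\ref{functional} come from Section 2 of \cite{stat}; we replace the case
analysis by a single degree count for connected series. A related
polynomiality of connected parts appears in \cite{toric}. Interpolation at
$s_2=0$ is used in Section 4.5 of \cite{stat} for the classical term of
Theorem \ref{evaluation}. Our contribution is to make such an interpolation
work to all orders in $q$.

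The capping operator of Section \ref{loc} is standard \cite{moop,lectures},
as is the collapse of vertex weights to signs when $s_1+s_2+s_3=0$
\cite{mnop,pt2}. The specialization $s_1+s_3=0$ is used for the descendent
correspondence in \cite{oop}. By a different route, Schimpf \cite{schimpf}
expresses all descendent series of \emph{absolute} local curves through Bethe
roots and deduces their rationality and functional equation. General
formulas relating descendent and relative insertions in $K$-theory are found
in \cite{ao,smirnov}. We do not use Bethe roots or $K$-theory.

\subsection{Foundations}
Theorems \ref{evaluation} and \ref{product} are derived from the virtual
localization formula and Nakajima's description of the cohomology of Hilbert
schemes. For Theorem \ref{functional} we also use, as in \cite{stat}, the
degeneration formula and the theory of local curves without descendents.
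Each of these is stated where it is needed.

\section{Reduction rules}

We prove Theorem \ref{reduction}. Represent $\pt$ by a point $p$ different
from the $p_i$. Near $p$, the sheaf of a stable pair has support finite over
$C$. Its direct image on $C$ is torsion free by purity, and hence locally
free of rank $d$. The fibers at $p$ form a vector bundle $\mathcal V$ on
$P_n(N/S,d)$. If $v_1,\dots,v_d$ are its Chern roots, Riemann--Roch along the
fiber $N_p=\C^2$ gives
\begin{equation}\label{grr}
\sum_{k\geq0}\tau_k(\pt)\,z^k=
\frac{e^{zs_1}-1}{zs_1}\cdot\frac{e^{zs_2}-1}{zs_2}\,\sum_{i=1}^de^{zv_i}.
\end{equation}
With $y_i=v_i+(s_1+s_2)/2$, the right side is
$$\frac{\sinh(zs_1/2)}{zs_1/2}\cdot\frac{\sinh(zs_2/2)}{zs_2/2}\,
\sum_{i=1}^de^{zy_i}.$$
The classes $\tau_k(\pt)$ and $\sum_iy_i^k/k!$ are therefore related by a
unitriangular matrix over $\Q[s_1^2,s_2^2]$, and $\tau_0(\pt)=d$. Every power
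sum in $d$ variables is a polynomial in the first $d$ power sums. \qed

\section{Localization on the cap}\label{loc}

\subsection{Capped classes}
Let $N=\C^2\times\PP^1$, and let $\tau$ stand for either $1$ or
$\tau_k=\tau_k([0])$. The support of a relative pair is the preimage of a
finite subset of $\C^2$, and this subset can be read off on the relative
divisor. The boundary map $\epsilon$ is therefore proper, and
$$\KK_d(\tau)=\sum_{n\geq d}q^{n-d}\,
\epsilon_*\big(\tau\cap[P_n(N/N_\infty,d)]^{vir}\big)\ \in H_d[s_3][[q]]$$
is defined without inverting any weights. By the projection formula,
\begin{equation}\label{ZK}
\Zcap_{d,\eta}(\tau)^\T=q^d\int\KK_d(\tau)\,\CC_\eta .
\end{equation}
The virtual dimension is $2d=\dim\Hilb(\C^2,d)$, so $\KK_d(1)$ has degree $0$
and $\KK_d(\tau_k)$ has degree $k$.

\subsection{Vertex and rubber}
We recall the localization formula \cite{gp,pt2} in the conventions of
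Sections 2 and 3 of \cite{rat}.

A $\T$-fixed pair on the chart over $0\in\PP^1$ is given by a partition $\mu$
and integers $c_{ab}\geq0$, indexed by the boxes $(a,b)\in\mu$ and weakly
increasing in $a$ and $b$. Box coordinates start at $0$. Let
$|c|=\sum c_{ab}$, and let $t_i$ be the character of weight $s_i$. The fiber
of $\mathcal V$, for $p=0$, has character
$$f=\sum_{(a,b)\in\mu}t_1^at_2^bt_3^{-c_{ab}}.$$
So the value $\tau_k|_c$ is given by \eqref{grr} with Chern roots
$as_1+bs_2-c_{ab}s_3$. The vertex character is the Laurent polynomial
\begin{equation}\label{vertex}
\VV_c=\frac{\HH(f)-\HH(f)|_{t_3=1}}{1-t_3},\qquad
\HH(f)=f+\frac{\bar f}{t_1t_2}-\frac{(1-t_1)(1-t_2)}{t_1t_2}\,f\bar f,
\end{equation}
where the bar inverts every $t_i$. The constant term of $\VV_c$ is zero, and
$\HH(f)|_{t_3=1}$ is the tangent character of $\Hilb(\C^2,d)$ at the fixed
point $\mu$. Let $\WW_d(\tau)$ be the localized class on $\Hilb(\C^2,d)$ with
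restrictions
$$\WW_d(\tau)|_\mu=\sum_cq^{|c|}\,e(-\VV_c)\,\tau|_c .$$

Over $\infty$ lie the rubber spaces $P_n^\sim$, with boundary maps
$\epsilon_0,\epsilon_\infty$ and cotangent class $\psi_0$. They define an
operator
$$\bS(\gamma)=\gamma+\sum_{n>d}q^{n-d}\,\epsilon_{\infty*}
\Big(\frac{\epsilon_0^*\gamma}{s_3-\psi_0}\cap[P_n^\sim]^{vir}\Big).$$
The localization formula is
\begin{equation}\label{KSW}
\KK_d(\tau)=\bS\,\WW_d(\tau).
\end{equation}
The edge factors are the inverse Euler classes which appear when
$\WW_d(\tau)$ is written in the basis of fixed points.

We read \eqref{KSW} after expanding each $q$-coefficient in $1/s_3$. Since
$\epsilon_\infty$ is proper, the matrix of $\bS$ in the Nakajima basis
satisfies
\begin{equation}\label{rubber}
\bS^{\pm1}\in 1+\frac{q}{s_3}\,
\mathrm{Mat}\big(\Q[s_1,s_2][[s_3^{-1},q]]\big).
\end{equation}
Nothing else about the rubber will be needed. We will impose the conditions
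$s_1+s_2=0$ and $s_2=0$ in turn. Each commutes with the expansion in $1/s_3$,
provided no factor of a denominator becomes identically zero.

\subsection{Divisibility}
The next result is usually derived from the symplectic form on $\C^2$
\cite{mpt,lcdt}. We include a direct proof.

\begin{lem}\label{div}
The $q^0$ term of $\KK_d(\tau)$ is independent of $s_3$, and all higher terms
are divisible by $s_1+s_2$. In particular, $\KK_d(1)=1$.
\end{lem}

\begin{proof}
The $q^0$ term $\tau^{cl}$ comes from $c=0$, so it does not involve $s_3$.

Let $c\neq0$, and set $t_1=t$, $t_2=t^{-1}$. Then
$$\HH(f)=f+\bar f-(1-t)(1-t^{-1})f\bar f$$
is invariant under the bar. Its $t^0$ coefficient $u(t_3)=\sum u_jt_3^j$
therefore satisfies $u_j=u_{-j}$. On $s_1+s_2=0$, the tangent weights of a
Hilbert scheme at a fixed point are $\pm s_1$ times hook lengths, and none
is zero. Hence $u(1)=0$, and the constant term of the specialized $\VV_c$ is
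$\sum_{j\leq0}u_j=u_0/2$.

Write $f=\sum_{h\geq0}f_h(t)\,t_3^{-h}$. The boxes with $c_{ab}=0$ form a
partition, so $\HH(f_0)$ has no constant term either. We are left with
$$u_0=-\sum_{h>0}\|(1-t)f_h\|^2<0,$$
where $\|\cdot\|^2$ is the sum of the squares of the coefficients. Thus
$e(-\VV_c)$ vanishes on $s_1+s_2=0$.

The edge factors are regular there. By \eqref{KSW} and \eqref{rubber},
$$\KK_d(\tau)\equiv\bS\,\tau^{cl}=\tau^{cl}+O(1/s_3)\pmod{s_1+s_2}.$$
The left side is polynomial in $s_3$, so it is congruent to $\tau^{cl}$. The
last claim follows because $\KK_d(1)$ has degree $0$.
\end{proof}

\section{Connected series and rationality}

\subsection{Factorization}
For a nonsingular toric surface $X$, let $\alpha_m(\gamma)$ be $(-1)^{m-1}$
times the Nakajima operator which adds a punctual subscheme of length $m$
along the class $\gamma$. For $X=\C^2$ or $\PP^2$, these operators identify
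$$\mathcal F_X=\bigoplus_dH^*_\T(\Hilb(X,d),\Q)$$
with the polynomial ring over $\Q[s_1,s_2,s_3]$ in the $\alpha_m(\gamma)$,
where $m\geq1$ and $\gamma$ runs over a basis of $H_T^*(X)$
\cite{groj,nak}. The unit class of $\Hilb(X,d)$ is $\alpha_1(1)^d/d!$.
Infinite sums below are understood one value of $d$ at a time.

For $X=\C^2$, we write $\alpha_m=\alpha_m(1)$. Then
$$\alpha_\eta=\prod_i\alpha_{\eta_i}
=(-1)^{|\eta|-\ell(\eta)}\,\mathfrak z(\eta)\,\CC_\eta ,$$
and $\sum_d\KK_d(1)=e^{\alpha_1}$ by Lemma \ref{div}. Define the
\emph{connected series} $\GG_{k,\eta}$ by
\begin{equation}\label{conn}
\sum_{d>0}\KK_d(\tau_k)=e^{\alpha_1}A,\qquad
A=\sum_{\eta\neq\emptyset}(s_1s_2)^{\ell(\eta)-1}\,\GG_{k,\eta}\,\alpha_\eta .
\end{equation}
From \eqref{pairing} and \eqref{ZK},
\begin{equation}\label{ZG}
s_1s_2\,\Zcap_{d,(d)}(\tau_k([0]))^\T=q^d\,\GG_{k,(d)} .
\end{equation}

\begin{prop}\label{poly}
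The $q$-coefficients of $\GG_{k,\eta}$ are homogeneous polynomials in
$s_1,s_2,s_3$ of degree
$$\delta=k+2-|\eta|-\ell(\eta).$$
Moreover,
\begin{enumerate}
\item[(i)] $\GG_{k,\eta}=0$ if $\delta<0$,
\item[(ii)] $\GG_{k,\eta}\in\Q$ if $\delta=0$,
\item[(iii)] $\GG_{k,\eta}\in(s_1+s_2)\,\Q[[q]]$ if $\delta=1$.
\end{enumerate}
\end{prop}

\begin{proof}
Compactify $\C^2$ to $\PP^2$, with fixed points $\xi_0=0,\xi_1,\xi_2$. Let
$e_i$ be the tangent Euler class at $\xi_i$, so $e_0=s_1s_2$. After
localization, $\mathcal F_{\PP^2}$ is the tensor product of the rings of the
three affine charts. Their generators $\alpha_m^{(i)}$ satisfy
$$\alpha_m(\gamma)=\sum_i\gamma|_{\xi_i}\,\alpha^{(i)}_m .$$

Form the capped class of $\tau_k([0])$ for $\PP^2\times\PP^1$ relative to the
fiber over $\infty$, summed over the curve classes $d[\PP^1]$. It lies in
$\mathcal F_{\PP^2}$ by properness. The $T$-fixed pairs are supported over
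the three points $\xi_i$, so the localization formula is a product over the
charts, and the descendent is a sum over the charts. The capped class is
therefore
$$e^{\alpha_1(1)}\big(A^{(0)}+A^{(1)}+A^{(2)}\big),$$
where $A^{(i)}$ is the series $A$ of the $i$th chart. Hence $\sum_iA^{(i)}$
also lies in $\mathcal F_{\PP^2}$.

The derivations
$$\partial_m=\frac{\partial}{\partial\alpha_m^{(0)}},\qquad
D_m=\sum_i\frac1{e_i}\frac{\partial}{\partial\alpha_m^{(i)}}$$
send $\alpha_m(\gamma)$ to the polynomials $\gamma|_{\xi_0}$ and
$\int_{\PP^2}\gamma$ respectively. So both preserve $\mathcal F_{\PP^2}$.
Apply $\partial_{\eta_1}D_{\eta_2}\cdots D_{\eta_\ell}$ to $\sum_iA^{(i)}$,
where $\ell=\ell(\eta)$. The factor $\partial_{\eta_1}$ kills $A^{(1)}$ and
$A^{(2)}$, and the $d=0$ component of the result is
$|\Aut\eta|\,\GG_{k,\eta}$. This proves polynomiality.

The degree is read from \eqref{conn}, and (i) follows. By Lemma \ref{div},
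the coefficients of positive powers of $q$ in $\GG_{k,\eta}$ are divisible by
$s_1+s_2$. The $q^0$ coefficient is free of $s_3$ and symmetric in
$s_1,s_2$. These two facts give (ii) and (iii).
\end{proof}

\subsection{Proof of Theorem \ref{functional}}
We use Theorem \ref{evaluation}, whose proof in Section \ref{calc} does not
depend on this subsection. Here, and only here, we set $s_3=0$.

Let $\RR_m$ be the set of $F\in\Q(q,s_1,s_2)$ satisfying
$$F(q^{-1},-s_1,-s_2)=(-q)^{-m}F(q,s_1,s_2).$$
Then $\RR_0$ is a field containing $s_1^2$, $s_1s_2$, and $s_2^2$, and each
$\RR_m$ is a vector space over $\RR_0$. The series \eqref{series} is
homogeneous in $s_1,s_2$ of degree $\sum_ji_j+|\eta|-\ell(\eta)-\Delta$. So
Theorem \ref{functional} says exactly that \eqref{series} lies in
$\RR_\Delta$. We need two known results.
\begin{enumerate}
\item[(a)] Without descendents, the series \eqref{series} lies in
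$\RR_\Delta$. This follows from rationality and the Gromov--Witten
correspondence for local curves \cite[Theorems 2 and 3]{lcdt}, which hold for
stable pairs by \cite{mpt}.
\item[(b)] By the degeneration formula \cite{liwu,mpt}, an insertion
$\tau_k(\pt)$ in \eqref{series} may be exchanged for one more relative fiber
of $N$, carrying the class $\KK_d(\tau_k)$. The exchange does not alter
$\Delta$.
\end{enumerate}

We prove by induction on $d$ that Theorem \ref{functional} holds in degree
$d$ and that $\GG_{k,\eta}\in\RR_0$ for all $k$ and all $|\eta|=d$.

Let $|\eta|=d$ and $k\leq d$. Then $\GG_{k,\eta}$ is a rational number by
Proposition \ref{poly}, unless $k=d$ and $\eta=(d)$. In that case it lies in
$\RR_0$ by Theorem \ref{evaluation}. By \eqref{conn} and the induction
hypothesis, the Nakajima coefficients of $\KK_d(\tau_k)$ lie in $\RR_0$ for
$k\leq d$. Now (a) and (b) give Theorem \ref{functional} in degree $d$ when
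all $i_j\leq d$. Theorem \ref{reduction} removes this restriction, since the
coefficients of $f_{k,d}$ lie in $\RR_0$.

For the cap, $\Delta=2d$ and $q^d\in\RR_{2d}$. So
$q^{-d}\Zcap_{d,\eta}(\tau_k(\pt))^T\in\RR_0$ for every $k$. Equations
\eqref{ZK} and \eqref{conn} then give $\GG_{k,\eta}\in\RR_0$ for $|\eta|=d$,
which completes the induction. \qed

\section{Evaluation of the cap}\label{calc}

\subsection{Restriction to one row}
Let $(n)$ denote the fixed point $(x_1^n,x_2)$ of $\Hilb(\C^2,n)$. Its box
configurations are the sequences $0\leq c_0\leq\dots\leq c_{n-1}$, with
$f=\sum_at_1^at_3^{-c_a}$.

\begin{lem}\label{weight}
For the partition $(n)$, no weight of $\VV_c$ is a multiple of $s_2$, and
$$e(-\VV_c)\big|_{s_1=1,\,s_2=0}=
\prod_{a=0}^{n-1}\prod_{j=1}^{c_a}\frac{-(a+1)+(j-1)s_3}{a-js_3}.$$
At $s_3=-1$, the product equals $(-1)^{|c|}$.
\end{lem}

\begin{proof}
The $t_1^0$ coefficient of $\HH(f)$ is
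$$t_3^{-c_0}+(t_2^{-1}-1)\Big(n-\sum_{a=1}^{n-1}t_3^{c_{a-1}-c_a}\Big),$$
which contains no positive power of $t_3$. By \eqref{vertex}, the $t_1^0$
coefficient of $\VV_c$ contains only negative powers of $t_3$. This proves
the first claim, so we may set $t_2=1$ before taking the Euler class. The
quadratic term of $\HH(f)$ then disappears, and
$$\VV_c\big|_{t_2=1}=\sum_{a=0}^{n-1}\sum_{j=1}^{c_a}
\big(t_1^at_3^{-j}-t_1^{-a-1}t_3^{j-1}\big).$$
The formula follows. At $s_3=-1$, each factor is $-(a+j)/(a+j)$.
\end{proof}

Define two families of power series in $z$,
$$W_n=\sum_{k\geq0}z^{k+1}\,\WW_n(\tau_k)|_{(n)},\qquad
G_m=\sum_{k\geq0}z^{k+1}\,\GG_{k,(m)},$$
both evaluated at $s_1=1$, $s_2=0$. By Proposition \ref{poly}, only the
partitions $\eta$ with one part survive in \eqref{conn} at $s_2=0$.
Restricting the identity $\WW_n(\tau_k)=\bS^{-1}\KK_n(\tau_k)$ to the point
$(n)$, we find
\begin{equation}\label{span}
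W_n=\sum_{m=1}^n\Psi_{nm}\,G_m,\qquad
\Psi_{nm}=\bS^{-1}\Big(\frac{\alpha_m\alpha_1^{n-m}}{(n-m)!}\Big)\Big|_{(n)} .
\end{equation}
By \eqref{rubber}, the coefficients $\Psi_{nm}$ are well defined at $s_1=1$,
$s_2=0$ and lie in $\Q[[s_3^{-1},q]]$. They do not depend on $z$.

\subsection{Interpolation}
Let $Q=-q$ and $w=e^z$. A superscript $\circ$ will denote evaluation at
$s_3=-1$. Consider the vector space
$$E_d=\left\{\frac{(w-1)\,P(w)}{\prod_{m=1}^d(1-Q^mw)}\ :\
P\in\Q((q))[w],\ \deg P<d\right\}\subset\Q((q))[[z]],$$
of dimension $d$ over $\Q((q))$.

\begin{lem}\label{basis}
The series $W_1^\circ,\dots,W_d^\circ$ form a basis of $E_d$.
\end{lem}

\begin{proof}
By \eqref{grr} and Lemma \ref{weight},
$$W_n^\circ=(w-1)\sum_{0\leq c_0\leq\dots\leq c_{n-1}}Q^{|c|}\,
\sum_{a=0}^{n-1}w^{a+c_a}.$$
Write $c_a=b_{n-a}+\dots+b_n$, with $b_1,\dots,b_n\geq0$ arbitrary. Then
$|c|=\sum_mmb_m$, and summing the geometric series gives
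$$W_n^\circ=(w-1)\sum_{a=0}^{n-1}
\frac{w^a}{\prod_{m=1}^{n-a-1}(1-Q^m)\,\prod_{m=n-a}^n(1-Q^mw)}.$$
The $a$th denominator has degree $a+1$ in $w$, so $W_n^\circ\in E_d$ for
$n\leq d$. The series are independent because their values $w^n-1$ at $q=0$
are independent.
\end{proof}

\begin{prop}\label{shape}
For each $d>0$, there is a rational number $\kappa_d$ with
$$G_d^\circ=\kappa_d\prod_{m=1}^d\frac{(w-1)(1-Q^m)}{1-Q^mw}.$$
\end{prop}

\begin{proof}
By \eqref{span}, the $d+1$ series $G_d,W_1,\dots,W_d$ lie in the span of
$G_1,\dots,G_d$. So every minor of size $d+1$ in the matrix of their
$z$-coefficients vanishes. The entries of this matrix are power series in $q$
whose coefficients are rational functions of $s_3$. These functions are
regular at $s_3=-1$, by Proposition \ref{poly} and Lemma \ref{weight}. Hence
the minors still vanish at $s_3=-1$. (The series $\Psi_{nm}$ are never
evaluated there.) Lemma \ref{basis} now gives $G_d^\circ\in E_d$.

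By Proposition \ref{poly}(i), $\GG_{k,(d)}=0$ for $k<d-1$. So $G_d^\circ$
vanishes to order $d$ at $w=1$, and its polynomial $P$ is a scalar multiple
of $(w-1)^{d-1}$. The formula therefore holds for some
$\kappa_d\in\Q((q))$. The coefficient of $z^d$ shows
$\kappa_d=\GG_{d-1,(d)}$, which lies in $\Q$ by Proposition \ref{poly}(ii).
\end{proof}

\subsection{Proof of Theorem \ref{product}}
By \eqref{ZG} and Propositions \ref{poly} and \ref{shape}, it remains to show
$\kappa_d=1/d!$. At $q=0$, we have $\bS=1$, and no term of \eqref{span}
depends on $s_3$. For $n=d$, the equation becomes
$$w^d-1=\sum_{m=1}^d\Psi_{dm}|_{q=0}\ \kappa_m\,(w-1)^m .$$
The coefficient of $w^d$ gives $\kappa_d\cdot\alpha_d|_{(d)}=1$.

The class $(-1)^{d-1}\alpha_d$ is represented by the locus $Y$ of subschemes
supported at a single point. A chart of $\Hilb(\C^2,d)$ at $(d)$ is formed by
the ideals
$$\big(x_1^d+\lambda_1x_1^{d-1}+\dots+\lambda_d,\ x_2-g(x_1)\big),
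\qquad\deg g<d.$$
Such an ideal lies in $Y$ exactly when its first generator is
$(x_1+\lambda_1/d)^d$. This condition expresses $\lambda_2,\dots,\lambda_d$
in terms of $\lambda_1$. So $Y$ is nonsingular at $(d)$, with normal weights
$-2s_1,\dots,-ds_1$. At $s_1=1$, we obtain $\alpha_d|_{(d)}=d!$. \qed

\subsection{Proof of Theorem \ref{evaluation}}
By Proposition \ref{poly}(iii),
$$\GG_{d,(d)}=(s_1+s_2)\,\Phi(q)$$
for some $\Phi\in\Q[[q]]$. Evaluation at $(1,0,-1)$ shows that $\Phi$ is the
coefficient of $z^{d+1}$ in $G_d^\circ$. Each factor of the product expands as
$$\frac{(e^z-1)(1-Q^m)}{1-Q^me^z}
=z\left(1+\frac z2\cdot\frac{1+Q^m}{1-Q^m}+O(z^2)\right).$$
Therefore
$$\Phi=\frac1{2\cdot d!}\sum_{m=1}^d\frac{1+(-q)^m}{1-(-q)^m},$$
and the theorem follows from \eqref{ZG} at $s_3=0$. \qed

\end{document}
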